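# Unweighted Multicut in Minor-Closed Classes: NP-Hardness Needs Three Apex Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multicut asks for a cheapest set of edges whose deletion disconnects prescribed pairs among $t$ terminals. For fixed $t$, it is solvable in polynomial time on graphs of bounded genus (Colin de Verdière [*Algorithmica*, 2017]). Focke et al. [SoCG 2024] and Hörsch and Marx [ESA 2025] determined how the exponent depends on the demand pattern and on several measures of distance to planarity. Hörsch and Marx set aside the deletion of *vertices*, because three terminals already give an NP-hard problem on 3-apex graphs, the graphs that become planar after deleting three vertices.

We show that 3-apex graphs are the only obstacle among minor-closed classes. If a class excludes some 3-apex graph as a minor, then Multicut can be solved exactly on it in time $2^{O(t^2\log^{14}(n+W))}$, where $W$ is the total edge weight. This covers planar graphs with two additional vertices and all $K_7$-minor-free graphs. Unless NP has quasi-polynomial algorithms, the result determines for every fixed demand graph and every minor-closed class whether unweighted Multicut is NP-hard. The proof shows that an optimum solution has balanced separators on which its restriction can be described with polylogarithmically many bits.

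## 1 Introduction

Separating three terminals by a minimum edge cut is NP-hard, but in planar graphs any fixed number of terminals can be separated in polynomial time. Both facts are due to Dahlhaus et al. [5]. They raise the question of how much planarity is really needed, which we study for the following general problem.

> **Multicut**
>
> **Input:** A graph $G$ with positive integer edge weights $w$, terminals $T\subseteq V(G)$, and a demand graph $H$ on $T$.
>
> **Output:** A lightest edge set whose deletion disconnects the two ends of every edge of $H$.

We write $n=|V(G)|$, $t=|T|$, and $W=w(E(G))$. Following [8], we call $H$ a *trivial pattern* if, apart from isolated vertices, it is complete bipartite or has at most two edges. Trivial patterns are solvable in polynomial time on all graphs (see [8]). For other patterns, one can exploit an embedding of $G$.

**Theorem 1.1 ([4]).** *On graphs of Euler genus $g$, Multicut can be solved in time $f(g,t)\,n^{O(\sqrt{g^2+gt+t})}$.*

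Under ETH, this exponent is optimal up to a logarithmic factor [3]. Focke et al. [8] identified the patterns that allow a better one. Their parameter is the number $\mu$ of vertices that must be deleted from $H$ to leave a complete bipartite graph together with isolated vertices. Hörsch and Marx continued with two more measures of non-planarity.

**Theorem 1.2 ([10]).** *Unweighted Multicut can be solved in time $f(\pi,t)\,n^{O(\sqrt\mu)}$ if deleting $\pi$ edges makes $G$ planar. Weighted Multicut can be solved in time $f(cr,t)\,n^{O(\sqrt\mu)}$ if $G$ has crossing number $cr$.*

For fixed $\pi$ or $cr$, these graphs still have bounded genus. To leave surfaces behind, call a graph *$k$-apex* if deleting at most $k$ vertices makes it planar. Hörsch and Marx do not pursue this measure, pointing out that the reduction from [5] gives NP-hardness for three terminals on 3-apex graphs. That observation does not settle one or two apex vertices, nor vortices and clique-sums, the other ingredients of minor-closed classes. For 2-apex graphs and fixed $t$, we know of no published exact algorithm that beats the $2^{O(\sqrt n)}$ bound given by treewidth.

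### Our contributions

Our main result is an algorithm for every minor-closed class to which this hardness proof does not apply.

**Theorem 1.3.** *For every 3-apex graph $F$, there is a deterministic algorithm that solves Multicut on $F$-minor-free graphs in time $2^{O(t^2\log^{14}(n+W))}$.*

The hidden constant depends only on $F$. The running time is quasi-polynomial for polynomially bounded weights, even with polylogarithmically many terminals. It yields the following classification.

**Theorem 1.4.** *Let $\mathcal G$ be a minor-closed class and $H$ a fixed graph. The following holds for unweighted Multicut on $\mathcal G$ with demand graph $H$.*

1. *If $H$ is a trivial pattern, there is a polynomial-time algorithm.*
2. *Otherwise,*
   - *(a) if some 3-apex graph is not in $\mathcal G$, there is a quasi-polynomial-time algorithm;*
   - *(b) if every 3-apex graph is in $\mathcal G$, the problem is NP-hard.*

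Thus the problem is NP-hard exactly in case 2(b), unless NP has quasi-polynomial algorithms. For example, $K_7$ is 3-apex, and it is not a minor of any 2-apex graph. Likewise, $K_8$ is not a minor of any 3-apex graph. Table 1 lists the resulting bounds.

| Graph class | Complexity |
|---|---|
| bounded genus | polynomial [4] |
| 2-apex | quasi-polynomial (∗) |
| $K_7$-minor-free | quasi-polynomial (∗) |
| excluding any fixed 3-apex graph | quasi-polynomial (∗) |
| 3-apex, or $K_8$-minor-free | NP-hard [5, 10] |

*Table 1. Unweighted Multicut with a fixed nontrivial pattern. Entries marked (∗) follow from Theorem 1.3.*

We record two consequences. The first handles arbitrary weights, with an error as small as $2^{-\mathrm{polylog}(n)}$ in quasi-polynomial time.

**Corollary 1.5.** *Let $F$ be 3-apex and $0<\varepsilon\le1$. On $F$-minor-free graphs, a $(1+\varepsilon)$-approximate multicut can be found in time $2^{O(t^2\log^{14}(n/\varepsilon))}$, up to a factor polynomial in the input length.*

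The second concerns the graphs of Theorems 1.1 and 1.2, which exclude a 1-apex graph for fixed values of the parameters. For a natural family of patterns, it removes the dependence on the number of terminals.

**Corollary 1.6.** *Let $G$ exclude a fixed 1-apex graph as a minor. Suppose that $T$ is partitioned into $B_1,B_2,X$, where each $B_i$ is independent in $H$ and completely joined to $T\setminus B_i$. Then Multicut can be solved in time $2^{O((|X|+2)^2\log^{14}(n+W))}$.*

Theorems 1.1 and 1.2 rest on guessing the topology of the dual of an optimum solution. An apex vertex can give this dual unboundedly many faces, so we take a different route. We view a solution as a labeling of the vertices. After removing two suitable apex vertices, there are two kinds of labels.

- **Labels not used by these two vertices.** Every region with such a label contains a terminal. By optimality, its boundary can be routed to the terminals inside the region with congestion at most $t$.
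- **The two apex labels.** These can form many regions. We compare them with the best labeling that uses only two labels, which is a minimum cut. Wherever the two labelings differ, the boundary of the difference can be routed to regions of the first kind in the residual graph of this cut.

We prove that in both situations every vertex is joined to the source of the routing by a route with a short description. A few such routes form a balanced separator, and we can guess them together with their labels. With three apex labels, the labeling used for comparison would no longer be a minimum cut.

Several ingredients are borrowed. Separators made of rooted paths go back to Lipton and Tarjan [11]; see [1, 6, 12] for surfaces and minor-free graphs. Lemma 3.3 is a variant that does not need the paths to form a tree. Recursing on separators from a short list is familiar from [2, 13]. Our relabeling arguments are of the kind used in [5, 10], and the special role of two terminal classes appears in [8]. The new ingredient is Lemma 3.6.

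The algorithm is not polynomial, and we have not optimized the exponent 14. We leave open whether case 2(a) always admits a polynomial-time algorithm. For exponentially large weights, we obtain only Corollary 1.5.

Section 2 contains preliminaries. Section 3 proves Theorem 1.3, and Section 4 derives the other statements.

## 2 Preliminaries

### 2.1 Notation

We write $[k]=\{1,\dots,k\}$. A vertex set is *connected* if it induces a connected subgraph. For disjoint vertex sets $X,X'$, let $w(X,X')$ be the weight of the edges between them. Digraphs may have parallel arcs, and $d_N(X,X')$ is the number of arcs of $N$ from $X$ to $X'$. A path may consist of one vertex. A function *varies by at most $c$* on a set if any two of its values there differ by at most $c$.

### 2.2 Labelings

We solve the components of $G$ separately, so assume that $G$ is connected, has an edge, and contains between $1$ and $t$ terminals, where $t\ge2$. We try all, at most $t^t$, proper colorings $T\to[t]$ of $H$. Given one, a *labeling* is an extension $\sigma:V(G)\to[t]$, and $w(\sigma)$ is the weight of the edges whose ends have different labels.

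These edges form a multicut. Conversely, given a multicut, we can label each remaining component uniformly, with distinct labels for the components containing terminals. It therefore suffices to minimize $w(\sigma)$ for a given coloring of $T$.

To break ties, put $M=tn$ and
$$\hat w(\sigma)=M\,w(\sigma)+\sum_{v\in V(G)}\sigma(v).$$
A minimizer of $\hat w$ also minimizes $w$. Changing the label of a nonempty set $U$ from $i$ to $j\ne i$ always changes $\hat w$, since $0<|U|\,|i-j|<M$.

From now on, $\sigma$ is a fixed minimizer of $\hat w$, and $\ell=\lceil\log_2(2MW)\rceil$.

### 2.3 The structure theorem

A *vortex* of depth $k$ is a graph with distinct *boundary vertices* $v_1,\dots,v_q$ and a path decomposition $B_1,\dots,B_q$ such that $v_i\in B_i$ and $|B_i|\le k$. A graph is *almost embedded* in a surface if it is the union of an embedded graph $\Gamma_0$ and pairwise disjoint vortices with the following properties. Each vortex meets $\Gamma_0$ exactly in its boundary vertices. These vertices lie, in order, on the boundary of a disk that otherwise avoids $\Gamma_0$, and the disks are pairwise disjoint.

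We use the following case of the theorem of Dvořák and Thomas.

**Theorem 2.1 ([7, Theorem 12]).** *For every 3-apex graph $F$, there is a constant $k$ such that every $F$-minor-free graph $G$ is a clique-sum of pieces $\Gamma$, each having sets $Z\subseteq Z^+\subseteq V(\Gamma)$ with the following properties.*

1. *$|Z|\le2$ and $|Z^+|\le k$.*
2. *$\Gamma-Z^+$ is almost embedded in a surface of Euler genus at most $k$, with at most $k$ vortices of depth $k$.*
3. *Every neighbor of a vertex of $Z^+\setminus Z$ lies in $Z^+$ or in a vortex.*

The vertex sets of the pieces are the bags of a tree decomposition of $G$. We need two standard facts. First, $G[V(\Gamma)]\subseteq\Gamma$, and the neighborhood of every component of $G-V(\Gamma)$ is a clique of $\Gamma$. Second, for every $C\subseteq V(G)$, there is a piece $\Gamma$ such that every component of $G-V(\Gamma)$ contains at most $|C|/2$ vertices of $C$.

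The decomposition is used only in the analysis.

## 3 Excluding a 3-apex graph

In this section, $G$ is $F$-minor-free for a fixed 3-apex graph $F$, and hidden constants depend only on $F$. We first state the main steps of the proof of Theorem 1.3.

A *hint* is a set $S\subseteq V(G)$ with a map $S\to[t]$. It is *correct* if this map agrees with $\sigma$. The theorem will follow from the next lemma by divide and conquer.

**Lemma 3.1.** *In time $2^{O(t^2\ell^{13})}$, we can compute a list $\mathcal L$ of hints with the following property. For every $C\subseteq V(G)$, the list contains a correct hint on a set $S$ such that every component of $G-S$ contains at most $|C|/2$ vertices of $C$.*

The excluded minor enters through one property.

**Definition 3.2.** Let $G'$ be connected and $V_0\subseteq V(G')$. The pair $(G',V_0)$ is *$s$-splittable* if the following holds. Take any nonnegative vertex weights, any vertex $r$, and for each $y\in V(G')$ any connected set $K_y$ containing $y$ and $r$. Then there is a set $J$ of at most $s$ vertices such that every component of
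$$G'-\Big(V_0\cap\bigcup_{y\in J}K_y\Big)$$
that meets $V_0$ has at most half of the total weight.

**Lemma 3.3.** *There is a constant $s$ such that, for every $C\subseteq V(G)$, there are sets $Z\subseteq V^*\subseteq V(G)$ with $|Z|\le2$ satisfying the following.*

1. *Every component of $G-V^*$ contains at most $|C|/2$ vertices of $C$.*
2. *For every component $G'$ of $G-Z$, the pair $(G',V^*\cap V(G'))$ is $s$-splittable.*

It remains to find sets $K_y$ whose labels can be guessed. We now make the notion of a short description precise. Let $G'$ be a connected subgraph of $G$. A *digraph on $G'$* has vertex set $V(G')$ and at most $2^\ell$ arcs, each joining two adjacent vertices of $G'$. Fix a spanning tree and a breadth-first order of $G'$.

**Definition 3.4.** A *script* for a digraph $N$ on $G'$ is a sequence of steps. Each step uses results of earlier steps and at most two numbers from $[2^\ell]$, which name vertices or indices. It produces one of the following:

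1. a path of the spanning tree, or a subpath of an earlier path;
2. a prefix of the breadth-first order;
3. the union, intersection or complement of vertex sets or of arc sets;
4. the vertex set of a path, or the set of arcs with tail, or with head, in a vertex set;
5. the vertex set of the component of $G'[X]$ containing a given vertex;
6. for disjoint vertex sets $X,X'$ and an arc set $R$, the $i$th member of a maximum family of arc-disjoint paths from $X$ to $X'$ in $R$, or the source side of a corresponding minimum cut. Both are computed by a fixed deterministic algorithm.

The *complexity* of a collection of objects is the length of a shortest script producing all of them.

Let $\kappa=c_0\ell^2$, where $c_0$ is a sufficiently large constant depending only on $s$. There are $2^{O(\ell^3)}$ scripts of length at most $\kappa$, and each can be evaluated in time $2^{O(\ell)}$. The numbers in a script may depend on $\sigma$, since the algorithm tries all scripts.

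**Definition 3.5.** Let $N$ be a digraph on $G'$, and let $V_0,D,Q\subseteq V(G')$. The set $D$ is *supported by $Q$* if every nonempty $U\subseteq D\setminus Q$ satisfies
$$d_N(D\setminus U,U)\ \ge\ \max\Big\{1,\ \tfrac1t\,d_N\big(U,V(G')\setminus D\big)\Big\}.$$
A *level function for $D$* is a map $h:V(G')\to\mathbb Z$ that varies by at most one on each edge of $G'$, on each component of $G'-V_0$, and on each path of complexity at most $\kappa$ contained in $D$.

In the application, $h(u)$ counts the short descriptions needed to reach $u$ from a fixed vertex. The following lemma is the core of the proof.

**Lemma 3.6.** *Let $(G',V_0)$ be $s$-splittable and $N$ a digraph on $G'$. Suppose that $D$ is supported by $Q$ and $h$ is a level function for $D$. If $h(v)=0$ for some $v\in D$, then some vertex of $Q$ has level at most $L$, where $L=O(t\ell^{10})$.*

The idea is as follows. Support gives many arc-disjoint paths in $D$ that cross the levels. If few arcs left $D$ at these levels, we could find a path of small complexity that stays in $D$ and crosses several levels, which is impossible. Hence the number of arcs leaving $D$ grows exponentially with the level.

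We prove Lemma 3.3 in Section 3.1 and Lemma 3.6 in Sections 3.2 and 3.3. Section 3.4 applies them to $\sigma$, and Section 3.5 gives the algorithm.

### 3.1 Splitting a piece

*Proof of Lemma 3.3.* Choose a piece $\Gamma$ as in the second fact after Theorem 2.1, take its sets $Z$ and $Z^+$, and put $V^*=V(\Gamma)$. This gives the first property.

For the second, fix $G'$, put $V_0=V^*\cap V(G')$, and take weights, a root $r$ and sets $K_y$. If $V_0\subseteq Z^+$, then $J=V_0$ works. Otherwise, we may assume $r\in V_0$ at the cost of one additional member of $J$: choose $r'\in V_0$ as the root and replace $K_y$ by $K_y\cup K_{r'}$. Suppose that no set $J$ of size at most $(4k+3)(k+1)+k$ works.

On any path of $G'$, consecutive vertices of $V_0$ are adjacent in $\Gamma$. Call a vertex of the embedded part $\Gamma_0$ *inner* if it is not a boundary vertex. All edges of $\Gamma-Z$ at an inner vertex belong to $\Gamma_0$.

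Construct an embedded graph $\Gamma^+$ from $\Gamma_0$ as follows. Delete the inner vertices outside $G'$. In the disk of each vortex, draw the path $v_1\dots v_q$ and a new *center* adjacent to all $v_i$. Then add edges, allowing loops and parallel edges, until every face is a disk bounded by at most three edges. The *roots* of $\Gamma^+$ are the centers, together with $r$ if it is inner.

We give each vertex $y$ of $\Gamma^+$ a walk $\omega_y$ to a root. For a root, the walk is trivial. For a boundary vertex, it is the edge to the center. For any other $y$, take a path from $y$ to $r$ in $G'[K_y]$ and follow its vertices in $V_0$ until a root or a boundary vertex is reached. In the latter case, continue to the center.

For $I\subseteq V(\Gamma^+)$, let $\Omega(I)$ be the set of vertices on the walks $\omega_y$ with $y\in I$. Let $S(I)$ consist of the vertices of $V_0$ that lie in $Z^+$, in $\Omega(I)$, or in the bag $B_i$ of a boundary vertex $v_i\in\Omega(I)$.

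Each walk contains at most one boundary vertex, so $S(I)$ is covered by at most $|I|(k+1)+k$ of the sets $K_y$. Hence, if $|I|\le4k+3$, then $G'-S(I)$ has a unique *heavy* component, one with more than half of the weight, and this component meets $V_0$. It can only shrink as $I$ grows.

For $x\in V_0\setminus Z^+$, define its *anchor* as follows. If $x\in V(\Gamma_0)$, the anchor is $x$. Otherwise, it is a fixed boundary vertex $v_i$ with $x\in B_i$.

**Claim.** *The anchors of the vertices of $V_0$ in one component of $G'-S(I)$ lie in one component of $\Gamma^+-\Omega(I)$.*

If $x\notin S(I)$, then its anchor is not in $\Omega(I)$. It therefore suffices to consider $x,x'\in V_0\setminus S(I)$ that are adjacent in $\Gamma$. If $xx'$ is an edge of $\Gamma_0$, we are done. Otherwise it is an edge of a vortex, and the indices $i$ for which $B_i$ contains $x$ or $x'$ form an interval. No corresponding $v_i$ lies in $\Omega(I)$, so the boundary path on this interval joins the anchors. This proves the claim.

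We now use chains over $\mathbb Z_2$. For an edge $e=uv$ of $\Gamma^+$, put $z_e=\omega_u+e+\omega_v$. The boundary of $z_e$ is supported on the roots. Modulo boundaries of face sets, the chains with this property form a space of dimension at most $2k$, because the Euler genus is at most $k$ and there are at most $k+1$ roots.

Choose at most $2k$ edges $e_j$ whose classes $[z_{e_j}]$ form a basis of the span of all $[z_e]$. Let $I_0$ be the set of their ends. For every edge $e$, there are coefficients $a_{e,j}$ and a face set $\Delta_e$ with
$$z_e+\sum_j a_{e,j}z_{e_j}=\partial\Delta_e .$$

Let $I_e$ consist of $I_0$ and the ends of $e$. Every edge of $\partial\Delta_e$ has both ends in $\Omega(I_e)$. By the claim, the faces incident with anchors of the heavy component for $I_e$ are either all in $\Delta_e$ or all outside it. Replacing $\Delta_e$ by its complement if necessary, we may assume that they are all outside.

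Consider a face $f$. The walks cancel in pairs around $f$, so $\sum_{e\in\partial f}z_e=\partial f$. Independence of the basis gives $\sum_{e\in\partial f}a_{e,j}=0$ for every $j$. Thus $f+\sum_{e\in\partial f}\Delta_e$ has empty boundary, and it consists of all faces or of none.

Let $I$ consist of $I_0$ and the vertices of $f$. A face incident with an anchor of the heavy component for $I$ differs from $f$ and belongs to none of the sets $\Delta_e$ with $e\in\partial f$. Therefore
$$f=\sum_{e\in\partial f}\Delta_e .$$
Sum this equation over all faces. The left side is the whole surface. The right side is zero, since every edge occurs twice. This is a contradiction. ∎

### 3.2 Tracks that end in a connected set

In this section and the next, we work under the assumptions of Lemma 3.6. Fix integers $a\le b$ and put
$$Y=\{u\in D: a\le h(u)\le b\}.$$
Let $\Phi$ be the set of arcs that leave $D$ and whose tail has level in $[a-2,b+2]$. For an arc set $R$, put $\varphi(R)=|R\cap\Phi|$.

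A *track* is a directed path of $N$ with all vertices in $Y$. Its *rise* is the absolute difference between the levels of its ends. Its *range* is the difference between its largest and smallest level. Tracks may have arbitrary complexity.

A path is *flat* if it has complexity at most $\kappa$, lies in $D$, and meets $Y$. Its levels vary by at most one and lie in $[a-1,b+1]$.

**Proposition 3.7.** *Let $P$ be a directed path of complexity at most $\kappa-2$ with no arc in $\Phi$.*

1. *If $P$ starts at a vertex of $D$ with level in $[a-1,b+1]$, then $P$ lies in $D$.*
2. *If $P$ meets $Y$, then its final segment starting at its first vertex in $Y$ is flat.*

*Proof.* In the first case, the longest initial segment of $P$ in $D$ has complexity at most $\kappa$. Its last vertex therefore has level in $[a-2,b+2]$. If $P$ continued, its next arc would lie in $\Phi$. For the second statement, apply the same argument to the final segment. ∎

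We bound families of tracks in increasing generality, starting with those that join two flat paths.

**Lemma 3.8.** *Let $P_1,P_2$ be flat paths and $R$ an arc set, together of complexity at most $3\kappa/4$. Then $R$ contains at most $\varphi(R)$ arc-disjoint tracks of rise at least $4$ from $P_1$ to $P_2$.*

*Proof.* If there is such a track, then every level on $P_1$ differs by at least two from every level on $P_2$. In particular, the paths are disjoint.

Suppose there are more than $\varphi(R)$ such tracks. Then one of the paths from $V(P_1)$ to $V(P_2)$ provided by operation 6 avoids $\Phi$. By Proposition 3.7, it lies in $D$. The levels of its ends thus differ by at most one, a contradiction. ∎

We next construct the sets that will form our separators. Let $B$ be a connected set and $R$ an arc set, together of complexity at most $3\kappa/4$. Fix $r\in B$. For a vertex $y$, follow the tree path from $y$ to $r$ until its first vertex in $B$, obtaining $y=y_0,\dots,y_q$.

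Choose $j\le q$ as large as possible such that $R$ contains at most $\varphi(R)$ arc-disjoint paths from
$$\Pi_y=\{y_0,\dots,y_{j-1}\}$$
to $B$. The choice $j=0$ is always allowed. If $j=q$, let $P$ be the one-vertex path $y_q$. If $j<q$, there are more than $\varphi(R)$ arc-disjoint paths from $\Pi_y\cup\{y_j\}$ to $B$. In that case, operation 6 provides such a path $P$ avoiding $\Phi$.

The *link* of $y$ is $L_y=\Pi_y\cup\{y_j\}\cup V(P)$. It has the following properties.

- **(L1)** The set $L_y\cup B$ is connected and contains $y$ and $r$.
- **(L2)** There are at most $\varphi(R)$ arc-disjoint paths in $R$ from $\Pi_y$ to $B$.
- **(L3)** The set $(L_y\setminus\Pi_y)\cap Y$ is covered by at most two flat paths.
- **(L4)** The sets $L_y$ and $\Pi_y$ and these flat paths are produced from $B$ and $R$ in $O(1)$ steps.

For (L3), use the one-vertex path $y_j$ and Proposition 3.7(2). The same construction works with paths *from* $B$. It gives the same properties, with the direction in (L2) reversed.

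A track *runs into* $B$ if its last vertex is its only vertex in $B$. It *runs out of* $B$ if the same holds for its first vertex.

**Lemma 3.9.** *There are positive integers $\tau_1=O(\ell)$, $\rho_1=O(\ell^2)$, $\tau_2=O(\ell^2)$ and $\rho_2=O(\ell^3)$ with the following property. Let $B$ be a connected set and $R$ an arc set. Let $\mathcal T$ be a family of arc-disjoint tracks in $R$ that all run into $B$ or all run out of $B$.*

- *(a) Suppose that $B=V(P)$ for a flat path $P$, that $(P,R)$ has complexity at most $\kappa/2$, and that all rises are at least $\tau_1$. Then $|\mathcal T|\le\rho_1\varphi(R)$.*
- *(b) Suppose that $(B,R)$ has complexity at most $\kappa/4$ and that all rises are at least $\tau_2$. Then $|\mathcal T|\le\rho_2\varphi(R)$.*

*Proof.* We treat tracks running into $B$. For the other direction, use the reversed links and exchange first with last and tail with head. We prove (a) for both directions, and then (b) by the same argument. Put
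$$(\gamma,\eta)=\begin{cases}(4,\ s+2s(2s\ell+1))&\text{in (a)},\\ (\tau_1+1,\ s+2s\rho_1)&\text{in (b)}.\end{cases}$$
The constants for the respective part are $\tau=(\ell+1)\gamma+3$ and $\rho=(\ell+1)\eta$.

Suppose that $|\mathcal T|>\rho\varphi(R)$. Starting from $(B_0,R_0,\mathcal T_0)=(B,R,\mathcal T)$, we construct connected sets $B_i$, arc sets $R_i$ and families $\mathcal T_i$, for $0\le i\le\ell+1$, with the following properties.

1. The members of $\mathcal T_i$ are arc-disjoint tracks in $R_i$ that run into $B_i$ and have rise at least $\tau-i\gamma$.
2. Each of them ends in $B$ or on one of at most $2si$ flat paths produced so far.
3. $(\rho-i\eta)\varphi(R_i)<|\mathcal T_i|\le2^{\ell-i}$.

These hold for $i=0$, since $N$ has at most $2^\ell$ arcs. For $i=\ell+1$, the third property is a contradiction. Each round adds $O(1)$ steps to one common script. Hence all rounds together add $O(\ell)$ steps, and the complexity hypotheses used below are satisfied.

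Consider round $i\le\ell$. Give each vertex a weight equal to the number of tracks of $\mathcal T_i$ starting there. Form the links with respect to $B_i$ and $R_i$, and apply splittability to the sets $L_y\cup B_i$. We obtain at most $s$ links. Let $B_{i+1}$ be their union with $B_i$. This set is connected. Every component of $G'-B_{i+1}$ that meets $V_0$ contains the first vertices of at most $|\mathcal T_i|/2$ tracks.

Discard the tracks that meet $\Pi_y$ for one of the chosen links. By (L2), there are at most $s\varphi(R_i)$ of them.

On each remaining track, let $u$ be the first vertex in $B_{i+1}$. By (L3), either $u$ is the last vertex of the track, or $u$ lies on one of at most $2s$ new flat paths. Discard the track if its final segment from $u$ has rise at least $\gamma$. We bound the number of these tracks as follows.

- In (a), each such segment joins one of the new flat paths to one of at most $2s\ell+1$ older flat paths. Lemma 3.8 gives the bound $2s(2s\ell+1)\varphi(R_i)$.
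- In (b), fix a new flat path $P'$ and consider the segments starting on it. Shorten each to begin at its last vertex on $P'$. It then runs out of $V(P')$ and has rise at least $\tau_1$. Part (a) gives the total bound $2s\rho_1\varphi(R_i)$.

Thus at most $\eta\varphi(R_i)$ tracks are discarded. Truncate each remaining track at $u$. Its rise is now at least $\tau-(i+1)\gamma\ge3$. Apart from its last vertex, it lies in one component of $G'-B_{i+1}$. The levels in this component vary by at least two, so it meets $V_0$.

For a component $X$ of $G'-B_{i+1}$, let $R_X$ consist of the arcs of $R_i$ with tail in $X$. These sets are pairwise disjoint, and more than $(\rho-(i+1)\eta)\varphi(R_i)$ tracks remain. Hence some $R_X$ contains more than $(\rho-(i+1)\eta)\varphi(R_X)$ of them. Take this set as $R_{i+1}$ and its tracks as $\mathcal T_{i+1}$. All three properties hold. ∎

### 3.3 Arbitrary tracks

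We now remove the assumption that the tracks end in a common connected set.

**Lemma 3.10.** *There are positive integers $\tau=O(\ell^4)$ and $\rho=O(\ell^5)$ such that every family of arc-disjoint tracks of rise at least $\tau$ has at most $\rho|\Phi|$ members.*

*Proof.* Put
$$\nu=2\tau_2,\qquad \epsilon=\frac1{8(s+1)(\ell+1)},\qquad \delta=\frac{\epsilon}{48(\ell+1)},\qquad p=\frac{4(\ell+1)}{\epsilon},$$
and let $\tau=(p+2)\nu$ and $\rho=2\rho_2/\delta$. Suppose that a larger family exists.

We maintain an arc set $R$ and a family of $m\ge1$ arc-disjoint tracks in $R$. The invariants are that $R$ has complexity at most $\kappa/8$, all rises are at least $2\nu$, and
$$e:=\rho_2\varphi(R)\le\delta m.$$
Initially, $R$ contains all arcs and $e<\delta m/2$. We describe one round and verify the invariants at the end.

All sets used in a round are produced from $R$ in $O(1)$ steps. Lemma 3.9(b) therefore gives two facts about them.

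- **(F1)** For a connected set $X$, at most $e$ tracks meet $X$ and have range at least $\nu$ on their initial segment up to the first vertex in $X$. The same holds for final segments from the last vertex in $X$.
- **(F2)** A flat path meets at most $2e$ tracks. In particular, every vertex lies on at most $2e$ tracks.

For (F1), such a segment contains a vertex whose level differs by at least $\tau_2$ from that of its end in $X$. Apply Lemma 3.9(b) to the portions between these two vertices. For (F2), a track meeting the flat path that is exceptional in neither part of (F1) would have rise at most $2(\nu-1)+1<2\nu$.

Let $B$ be the shortest breadth-first prefix that meets at least $\epsilon m$ tracks. It is connected. By (F2), it meets at most $\epsilon m+2e\le2\epsilon m$ tracks. Form the links with respect to $B$ and $R$.

**Case 1.** *Every set $\Pi_y$ meets at most $\epsilon m$ tracks.*

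By (L3) and (F2), each link meets at most $\epsilon m+4e\le2\epsilon m$ tracks. Weight the vertices by the number of tracks starting there, and apply splittability to the sets $L_y\cup B$. Let $S$ be the union of $B$ and the chosen links.

Discard the tracks meeting $S$. Their number is at most
$$2(s+1)\epsilon m=\frac{m}{4(\ell+1)}.$$
Every remaining track lies in a component of $G'-S$. This component meets $V_0$, since the rise is at least two, and so it contains at most $m/2$ tracks. Group the remaining tracks, and the arcs of $R$ with tail outside $S$, by the component containing the track or the tail.

**Case 2.** *Some set $\Pi_y$ meets more than $\epsilon m$ tracks.*

By (L2), the source side of a minimum cut from $\Pi_y$ to $B$ is left by at most $\varphi(R)$ arcs of $R$. Let $X$ be the component containing $\Pi_y$ in the subgraph of $G'$ induced by this side. Then $X$ is connected, avoids $B$, and is left by at most $\varphi(R)\le e$ arcs of $R$.

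Discard the following tracks:

- those using an arc that leaves $X$;
- those whose initial segment up to the first vertex in $X$ has range at least $\nu$;
- those whose final segment from the last vertex in $B$ has range at least $\nu$.

By (F1), at most $3e\le3\delta m$ tracks are discarded.

No remaining track meets both $X$ and $B$. Indeed, it would stay in $X$ after entering, so its last vertex in $B$ would precede its first vertex in $X$. It would then be covered by two overlapping segments of range less than $\nu$, contradicting its rise.

Shorten each remaining track that meets $X$ to its part inside $X$. This reduces its rise by less than $\nu$. Form two groups: the tracks inside $X$, with the arcs of $R$ having tail in $X$, and the tracks avoiding $X$, with the other arcs of $R$.

The first group includes the remaining tracks that met $\Pi_y$, and the second includes those that meet $B$. Each group thus has at least $\epsilon m-3e\ge\epsilon m/4$ tracks. Consequently, each has at most $(1-\epsilon/4)m$ tracks.

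**The next round.** In both cases, the groups have pairwise disjoint arc sets. If $m'$ tracks remain in total, some nonempty group, with arc set $R'$ and $m''$ tracks, satisfies $\varphi(R')/m''\le\varphi(R)/m'$. Continue with this group.

The number of tracks starts at no more than $2^\ell$ and stays positive. Hence Case 1 occurs at most $\ell$ times. Case 2 occurs at most $p$ times, since $(1-\epsilon/4)^p<2^{-\ell}$.

Over these rounds, the product of the fractions $m'/m$ is at least
$$\Big(1-\frac{\ell}{4(\ell+1)}\Big)(1-3\delta p)\ \ge\ \frac9{16}.$$
Thus $\varphi(R)/m$ never exceeds twice its initial value, which preserves $e\le\delta m$. All rises remain at least $\tau-p\nu=2\nu$. The script for $R$ has length $O(\ell+p)=O(\ell^2)$, which is at most $\kappa/8$ for sufficiently large $c_0$.

The invariants therefore hold after every round, and another round is always possible. This contradicts the bound on the number of rounds. ∎

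The constants $\tau$ and $\rho$ do not depend on the interval $[a,b]$, which we now vary.

*Proof of Lemma 3.6.* For $i\ge0$, let $D_i=\{u\in D:h(u)\le i\}$ and $\psi_i=d_N(D_i,V(G')\setminus D)$. Put $\Delta=\tau+5$, and suppose that $Q$ has no vertex of level at most $i+\Delta$.

Every set $U$ with $D_i\subseteq U\subseteq D\setminus Q$ is nonempty and satisfies
$$d_N(D\setminus U,U)\ge\max\{1,\psi_i/t\}.$$
Taking $U=D$ shows that $D\cap Q$ cannot be empty. By Menger's theorem, $N[D]$ contains at least $\max\{1,\psi_i/t\}$ arc-disjoint paths from $D\cap Q$ to $D_i$.

Set $a=i+3$ and $b=i+\Delta-2$. Levels change by at most one along an arc, so each of these paths contains a track from level $b$ to level $a$. Its rise is $\tau$. For this interval, $|\Phi|=\psi_{i+\Delta}-\psi_i$. Lemma 3.10 gives
$$\psi_{i+\Delta}-\psi_i\ \ge\ \frac1\rho\max\{1,\psi_i/t\}.$$

Apply this for $i=0,\Delta,2\Delta,\dots$. The first application gives $\psi_\Delta\ge1$, and each later one multiplies the value by at least $1+1/(t\rho)$. Since $\psi_i\le2^\ell$, only $O(t\rho\ell)$ applications are possible. Hence $Q$ has a vertex of level $O(\Delta t\rho\ell)=O(t\ell^{10})$. ∎

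### 3.4 Supported sets in an optimum labeling

We now define the digraphs used by the algorithm. Choose a set $Z$ of at most two vertices, labels for $Z$, and an ordered pair $(\alpha,\beta)$ of distinct labels that includes all labels on $Z$. Let $Z_\alpha$ and $Z_\beta$ be the vertices of $Z$ with the respective label. Let $G'$ be a component of $G-Z$.

The digraph $N_0$ has $w(uv)$ arcs in each direction for every edge $uv$ of $G'$.

For the second digraph, form a network on $V(G')$ with an additional source and sink. Its arcs are as follows.

- Each edge $uv$ of $G'$ gives an arc of capacity $Mw(uv)$ in each direction.
- The arc from the source to $u$ has capacity $\beta+Mw(\{u\},Z_\alpha)$, or $\infty$ if $u$ is a terminal labeled $\alpha$.
- The arc from $u$ to the sink has capacity $\alpha+Mw(\{u\},Z_\beta)$, or $\infty$ if $u$ is a terminal labeled $\beta$.

For $X\subseteq V(G')$, let $c(X)$ be the capacity of the cut whose source side is $X$ together with the source. When finite, this is the contribution to $\hat w$ of the vertices of $G'$ and their incident edges, if $X$ is labeled $\alpha$ and the rest of $G'$ is labeled $\beta$. Terminals with other labels are treated here as ordinary vertices.

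Distinct nested sets with finite values have different values, by the tie-breaking in Section 2.2. Minimizers of $c$ are closed under union and intersection, so there is a unique minimizer $X_0$. Let $\sigma_0$ label $X_0$ by $\alpha$ and the rest of $G'$ by $\beta$. By uniqueness, the pair $(\beta,\alpha)$ gives the same map $\sigma_0$.

Compute an integral maximum flow, and let $c_f$ denote its residual capacities. The digraph $N_{\alpha\beta}$ has $c_f(u,v)$ arcs from $u$ to $v$ for all adjacent $u,v\in V(G')\setminus X_0$, and no other arcs. Both $N_0$ and $N_{\alpha\beta}$ have at most $2MW\le2^\ell$ arcs.

Let $\mathcal M$ contain the following hints, over all the choices above:

- every path of complexity at most $\kappa$ for $N_0$ or $N_{\alpha\beta}$, with every constant label;
- every path of the spanning tree of $G'$, labeled by $\sigma_0$.

This list can be computed in time $2^{O(\ell^3)}$. It contains every single vertex with every label.

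**Lemma 3.11.** *Let $|Z|\le2$, let $G'$ be a component of $G-Z$, and suppose that $(G',V_0)$ is $s$-splittable. Then any two vertices of $G'$ lie in a connected set $K\subseteq V(G')$ such that $K\cap V_0$ is covered by $O(t^2\ell^{10})$ correct hints of $\mathcal M$.*

*Proof.* Use the labels of $\sigma$ on $Z$, and fix a suitable pair $(\alpha,\beta)$. Put
$$A=\{u\in V(G'):\sigma(u)\notin\{\alpha,\beta\}\}.$$
Let $Q$ consist of $A$ and its neighbors in $G'$.

**Claim 1.** *For each label $i\notin\{\alpha,\beta\}$, the set $D=\sigma^{-1}(i)\cap V(G')$ is supported in $N_0$ by $T\cap V(G')$.*

Let $U\subseteq D\setminus T$ be nonempty. No vertex of $Z$ has label $i$, so all neighbors of $U$ with label $i$ lie in $D$. Relabeling $U$ by $j\ne i$ cannot decrease $w(\sigma)$. Hence
$$w(U,\sigma^{-1}(j))\le w(U,D\setminus U).$$
Summing over $j\ne i$ gives
$$w\big(U,V(G)\setminus D\big)\le(t-1)\,w(U,D\setminus U).$$
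Since $G$ is connected and has a terminal, some edge leaves $U$. Thus $w(U,D\setminus U)\ge1$. This proves Claim 1.

**Claim 2.** *The set $D_{\alpha\beta}=\{u\in V(G'):\sigma(u)=\alpha,\ \sigma_0(u)=\beta\}$ is supported in $N_{\alpha\beta}$ by $Q$. The same holds with $\alpha$ and $\beta$ exchanged.*

Put $X=\sigma^{-1}(\alpha)\cap V(G')$, so that $D:=D_{\alpha\beta}=X\setminus X_0$. Let $U\subseteq D\setminus Q$ be nonempty. It contains no terminal, because terminals in $X$ belong to $X_0$.

All neighbors of $U$ have label $\alpha$ or $\beta$. Relabeling $U$ by $\beta$ therefore changes $\hat w$ by exactly $c(X\setminus U)-c(X)$. This change is positive, by optimality and tie-breaking.

The capacity of a cut is the flow value plus its residual capacity. Consequently, the residual capacity entering $U$ from $X\setminus U$ and the source exceeds the residual capacity from $U$ to $V(G')\setminus X$ and the sink. No residual arc enters $U$ from $X_0$ or from the source. It follows that
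$$d_{N_{\alpha\beta}}(D\setminus U,U)>d_{N_{\alpha\beta}}\big(U,V(G')\setminus D\big).$$
This proves Claim 2.

Define an auxiliary graph $\Lambda$ on $V(G')$. Two vertices are adjacent if at least one of the following holds:

- they are adjacent in $G'$;
- they lie in one component of $G'-V_0$;
- they lie in one correct hint of $\mathcal M$ arising from the present choice of $Z$ and $G'$.

The labeling $\sigma$ is constant on each set $D$ in the two claims. Every path of complexity at most $\kappa$ in such a set is therefore the domain of a correct hint. Hence the distance in $\Lambda$ from any $v\in D$ is a level function for $D$.

By Lemma 3.6, every vertex of $A$ is within distance $L$ of a terminal. Likewise, every vertex of $D_{\alpha\beta}\cup D_{\beta\alpha}$ is within distance $L$ of $Q$, and so within distance $L+1$ of $A$.

If $A$ is empty, it follows that $\sigma=\sigma_0$ on $G'$. Every tree path then gives a correct hint, so $\Lambda$ is complete.

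Otherwise, consider a vertex where $\sigma=\sigma_0$, and follow a tree path from it to $A$. The part before the first disagreement between $\sigma$ and $\sigma_0$ is a correct hint. The next vertex lies in $A\cup D_{\alpha\beta}\cup D_{\beta\alpha}$. Thus every vertex is within distance $L+3$ of $A$, and within distance $2L+3$ of a terminal. Since $\Lambda$ is connected and there are at most $t$ terminals, its diameter is at most $t(4L+7)=O(t^2\ell^{10})$.

Take a shortest path in $\Lambda$ between the two given vertices. Let $K$ be the union of the edges, components and hints witnessing its adjacencies, together with its vertices. This set is connected in $G'$. The components used contain no vertex of $V_0$, and each end of an edge is covered by a one-vertex hint. The lemma follows. ∎

### 3.5 The final algorithm

*Proof of Lemma 3.1.* Let $\mathcal L$ contain all consistent unions of $O(t^2\ell^{10})$ hints from $\mathcal M$, including the empty union. It can be computed in time $2^{O(t^2\ell^{13})}$.

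Given $C$, take $Z$ and $V^*$ from Lemma 3.3. If every component of $G-Z$ contains at most $|C|/2$ vertices of $C$, then the correct hint on $Z$ suffices. Otherwise, let $G'$ be the unique component containing more, and put $V_0=V^*\cap V(G')$.

Fix $r\in V(G')$. For each $y$, Lemma 3.11 gives a connected set $K_y$ containing $y$ and $r$. Apply splittability with weight one on $C\cap V(G')$ and zero elsewhere, obtaining $J$. Let $S$ be the union of $Z$ and the correct hints covering $K_y\cap V_0$ for $y\in J$. The correct hint on $S$ belongs to $\mathcal L$.

A component of $G-S$ either lies outside $G'$, meets $V_0$, or lies in a component of $G-V^*$. In each case, it contains at most $|C|/2$ vertices of $C$. ∎

*Proof of Theorem 1.3.* Fix a coloring of $T$ and compute $\mathcal L$. We use a recursive procedure whose input is a set $C\subseteq V(G)\setminus T$, with labels already assigned to its neighbors outside $C$. The first call has $C=V(G)\setminus T$.

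If $C$ is empty, the procedure returns immediately. Otherwise, it tries every hint in $\mathcal L$ whose domain $S$ leaves only components of size at most $|C|/2$ in $G[C\setminus S]$. Such a hint exists by Lemma 3.1. For each one, it labels $C\cap S$ as the hint prescribes and recursively labels these components. It returns the result that minimizes the weight of the differently labeled edges with an end in $C$.

Suppose that the given labels agree with $\sigma$. We claim that the result costs no more than $\sigma$ on the edges with an end in $C$. Indeed, one branch uses a correct hint. In that branch, all recursive calls again receive labels agreeing with $\sigma$, and they concern disjoint edge sets. The claim follows by induction on $|C|$. The first call therefore returns an optimum labeling.

The recursion has depth $O(\log n)$, and each call makes at most $n|\mathcal L|$ further calls. The running time is $2^{O(t^2\ell^{14})}$. This also absorbs the $t^t$ colorings of $T$. Finally, $\ell=O(\log(n+W))$. ∎

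## 4 The classification and its consequences

Hardness for 3-apex graphs is known [5, 10]. We include a short proof of the unweighted version, using the third label to create a conflict as in [5].

**Proposition 4.1.** *Unweighted Multicut with $H=K_3$ is NP-hard on graphs that become planar after deleting the three terminals.*

*Proof.* We reduce from Vertex Cover on a planar graph $P$, which is NP-hard [9]. Add terminals $s_1,s_2,s_3$ with labels $1,2,3$. For the moment, restrict every vertex of $P$ to the labels $\{1,2\}$.

Orient the edges of $P$ arbitrarily. Replace each arc $xy$ by a path $x,u,v,y$ of unit-weight edges, where $u$ is restricted to $\{1,3\}$ and $v$ to $\{2,3\}$. The minimum cost of this path is one if $(x,y)$ has labels $(1,2)$, and two otherwise. Also add one unit of weight between $x$ and $s_2$. The cost associated with the arc is now three if both ends have label $1$, and two otherwise.

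Finally, join every vertex of $P$ to $s_1$ with weight one. The cost of a labeling becomes
$$2|E(P)|+\#\{\text{vertices of }P\text{ labeled }2\}+\#\{\text{edges of }P\text{ with both ends labeled }1\}.$$
Its minimum is $2|E(P)|$ plus the vertex cover number of $P$.

To enforce the restrictions, join each nonterminal vertex to its two allowed terminals with an additional weight $q$, larger than every weighted degree so far. An optimum labeling then uses only allowed labels, and its cost increases by $q$ for each nonterminal vertex.

Replace each edge of weight $j$ at a terminal by $j$ paths of length two. This preserves the optimum and gives an unweighted graph of polynomial size. Deleting the terminals leaves a subdivision of $P$ with pendant vertices. ∎

*Proof of Theorem 1.4.* Part 1 is recorded in [8]. Part 2(a) follows from Theorem 1.3, since a minor-closed class omitting $F$ is $F$-minor-free.

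For 2(b), Focke et al. [8] show that a triangle can be obtained from every nontrivial pattern by deleting vertices and identifying nonadjacent vertices. Thus $H$ has disjoint independent sets $I_1,I_2,I_3$ with an edge between any two of them.

Take an instance from Proposition 4.1, with $m$ edges. Add the vertices of $H$ as the new terminals. Join each vertex of $I_j$ to $s_j$ by $m+1$ paths of length two, and leave the other new terminals isolated.

A minimum multicut keeps $I_j$ connected to $s_j$, so it separates $s_1,s_2,s_3$. Conversely, every set of original edges separating these three vertices is a multicut. The new graph is still 3-apex, so it belongs to $\mathcal G$. ∎

*Proof of Corollary 1.5.* Assume that the empty set is not a multicut, and put $m=|E(G)|$. Guess the largest weight $\omega$ in an optimum solution $S$. Then $\omega\le w(S)\le m\omega$. Define
$$U=\lceil m^2/\varepsilon\rceil+m+1,\qquad w'(e)=\min\Big\{\Big\lceil\frac{m\,w(e)}{\varepsilon\omega}\Big\rceil,\ U\Big\}.$$
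Use Theorem 1.3 to find an optimum solution $S'$ for $w'$. We have
$$w'(S')\le w'(S)\le\frac{m\,w(S)}{\varepsilon\omega}+m<U.$$
Thus $S'$ contains no edge whose weight was capped, and
$$w(S')\le\frac{\varepsilon\omega}{m}\,w'(S')\le w(S)+\varepsilon\omega\le(1+\varepsilon)\,w(S).$$
Return the best solution over all guesses. ∎

*Proof of Corollary 1.6.* Add vertices $s_1,s_2$, and join $s_i$ to every vertex of $B_i$ with weight $W+1$. Use the terminals $X\cup\{s_1,s_2\}$. Keep the demands of $H[X]$, and require each $s_i$ to be separated from all other terminals.

After deleting a multicut of the original instance, a component meeting $B_i$ contains no terminal outside $B_i$. The same edge set is therefore a multicut of the new instance. Conversely, a minimum multicut of the new instance avoids the new edges, so it solves the original one.

If $G$ excludes the 1-apex graph $F_1$, then the new graph excludes the disjoint union of three copies of $F_1$: the two added vertices can meet the models of at most two copies. This union is 3-apex, so Theorem 1.3 applies with $|X|+2$ terminals. ∎
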